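\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{claim*}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Locally flat simple immersed surfaces in $\C P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An immersed surface in a $4$-manifold is simple if its complement has abelian fundamental group. We classify the connected simple immersed surfaces of nonzero degree in $\C P^2$ up to topological ambient isotopy. They are determined by their degree, genus and numbers of positive and negative double points, apart from an explicit list of cases in which uniqueness fails and the isotopy classes correspond to marked lattices. In particular, in every degree, a simple surface with the genus and double points of an irreducible nodal algebraic curve is isotopic to that curve. For the conic this is a theorem of Conway and Orson. We also prove existence and uniqueness results in arbitrary closed simply-connected $4$-manifolds.
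\end{abstract}

\maketitle

\section{Introduction}

An \emph{immersed surface} $F$ in a $4$-manifold $M$ is the image of a closed, connected, oriented surface under a locally flat immersion whose only singularities are transverse double points. It is \emph{simple} if $\pi_1(M\setminus F)$ is abelian. Its \emph{type} is $(x,g,c_+,c_-)$, where $x$ is its homology class, $g$ is the genus of the source, and $c_\pm$ are the numbers of positive and negative double points. In $\C P^2$ we record the degree $d$ in place of $x$, and if $d\neq0$ we orient $F$ so that $d>0$.

Conway and Orson \cite{CO} proved that $\C P^2$ contains a unique simple surface of type $(2,0,0,0)$. Our main theorem decides existence and uniqueness for every type of nonzero degree.

\begin{theorem}\label{thm:Main}
Let $d\geq1$. There is a simple immersed surface of type $(d,g,c_+,c_-)$ in $\C P^2$ if and only if
\begin{equation}\label{eq:Bound}
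g+c_+\geq\lfloor d^2/4\rfloor-1.
\end{equation}
It is unique up to ambient isotopy, unless equality holds in \eqref{eq:Bound} and one of the following occurs:
\begin{enumerate}
\item $d=2$ and $c_-\geq5$;
\item $d\in\{3,4\}$ and $c_-\geq2$;
\item $d\geq6$ is even.
\end{enumerate}
In each of these cases the number of isotopy classes is finite and at least two.
\end{theorem}

One consequence is a topological counterpart of Harris' solution of the Severi problem \cite{Harris}.

\begin{corollary}\label{cor:Severi}
Let $F\subseteq\C P^2$ be a simple immersed surface of degree $d\geq1$ and genus $g$ with exactly $\frac12(d-1)(d-2)-g$ double points, all positive. Then $F$ is ambiently isotopic to a nodal algebraic curve. In particular, if $F$ is a sphere, it is isotopic to a rational curve.
\end{corollary}
\begin{proof}
Irreducible nodal curves of this type exist (see e.g.\ \cite{Harris}), and they are simple \cite{Deligne,Fulton}. Cases (1) and (2) of Theorem~\ref{thm:Main} do not occur because $c_-=0$. Case (3) does not occur because $\frac12(d-1)(d-2)\geq\lfloor d^2/4\rfloor$ for $d\geq5$.
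\end{proof}

The exceptional cases can also be classified. When $d$ is even or $d=3$, we associate to $F$ a \emph{marked lattice} $T(F)$, over $\Z$ or $\Z[e^{2\pi i/3}]$ respectively. It is a twisted homology group of the exterior of the smoothing of $F$, marked with one vector $\Delta_i$ for each double point; see Section~\ref{sec:Marked}. These vectors are considered up to order and multiplication by units.

\begin{theorem}\label{thm:Lattice}
Let $d>0$ be even or let $d=3$.
\begin{enumerate}
\item Simple immersed surfaces of degree $d$ in $\C P^2$ are ambiently isotopic if and only if their marked lattices are isometric.
\item For a type with equality in \eqref{eq:Bound}, the marked lattices that occur form exactly one genus.
\item For even $d$, after rescaling, this genus consists of all even lattices $T$ of determinant $\pm2$ and signature $(d^2/2-1+c_-,\,c_-)$, marked with pairwise orthogonal vectors $\Delta_i$, of which $c_+$ have square $2$ and $c_-$ have square $-2$, such that $T\to\Z^{c_++c_-}$, $z\mapsto(z\cdot\Delta_i)_i$ is onto.
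\end{enumerate}
\end{theorem}

Much of the argument applies to other $4$-manifolds, with no indefiniteness assumption on their intersection form.

\begin{theorem}\label{thm:General}
Let $M$ be a closed simply-connected $4$-manifold and let $x\in H_2(M)$ be a nonzero class of divisibility $d$. Given $g,c_+,c_-\geq0$, set
\[
r=b_2(M)+2g+c_++c_-,\qquad \sigma=\sigma(M)-\frac{2\lfloor d^2/4\rfloor}{d^2}\,x\cdot x+c_+-c_-,
\]
and assume that $r\geq3$.
\begin{enumerate}
\item If $g+c_++c_->0$, there is a simple immersed surface of type $(x,g,c_+,c_-)$ if and only if $|\sigma|\leq r$.
\item Any two simple immersed surfaces of this type are ambiently isotopic, except possibly when $|\sigma|=r$ and $d$ is even or equal to $3$. For $d=1$, this also holds when $r<3$.
\end{enumerate}
\end{theorem}

We do not treat nullhomologous or disconnected surfaces, and we classify the exceptional cases only in $\C P^2$.

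\subsection{Previous results for simple surfaces}

For nonzero classes, the earlier results known to us concern embeddings. Lee and Wilczy\'nski \cite{LW90,LW93,LW97} determined when simple embedded surfaces exist, and Theorem~\ref{thm:General}~(1) extends their criterion. They proved uniqueness results for spheres, as did Hambleton and Kreck \cite{HK}. Boyer \cite{Boyer} treated $d=1$, and Sunukjian \cite{Sunukjian} treated surfaces of nonminimal genus in indefinite manifolds. Spheres in $\C P^2$ are classified in \cite{CO}, and spheres in $S^2\times S^2$ and some other small manifolds in \cite{Torres}. Surfaces with boundary are studied in \cite{COP,Pencovitch,Pyronneau}, and nonuniqueness for nonorientable surfaces with group $\Z_2$ appears in \cite{CG}.

The closest work on immersions is that of Conway and Miller \cite{CM}, who study the complementary case $x=0$. There the group is $\Z$, and the classification involves the equivariant intersection form and a secondary invariant.

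\subsection{Comparison with the smooth category}

A smoothly immersed surface with $c_-=0$ satisfies $g+c_+\geq\frac12(d-1)(d-2)$ by \cite{KM}. So for $d\geq5$, Theorem~\ref{thm:Main} produces positively immersed spheres with fewer double points than is smoothly possible. The smooth version of Corollary~\ref{cor:Severi} fails already for embeddings \cite{Finashin,Miyazawa}. The corollary shows that such examples are always topologically standard, with or without double points, as long as they are simple.

\subsection{Proof strategy}

As in \cite{LW90,HK}, we first work in $M\#k(S^2\times S^2)$, where Kreck's modified surgery applies, and then remove the summands. Removing them amounts to moving one hyperbolic summand of $\pi_2$ of the exterior onto another, by an isometry that comes from a homeomorphism. We show that a congruence subgroup of isometries is realised, solve the problem at each prime, and conclude by strong approximation. This last step fails only at a character of order $2$ or $3$ at which the form is definite or of small rank. There we compare discriminant groups directly, using homeomorphisms that are nontrivial near the surface. The list in Theorem~\ref{thm:Main} then comes from lattices of small rank. Its first entries are the classical lattices $A_1$, $E_6$ and $E_7$ of the conic, cubic and quartic.

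\subsection*{Organisation}
Section~\ref{sec:AlgTop} describes the exterior and Section~\ref{sec:Stable} gives the stable classification. Sections~\ref{sec:Realise} and~\ref{sec:Cancel} prove Theorem~\ref{thm:General}. Section~\ref{sec:Marked} proves Theorem~\ref{thm:Lattice}, and Section~\ref{sec:Count} deduces Theorem~\ref{thm:Main}.

\subsection*{Conventions}
Manifolds are topological, compact and oriented, and homeomorphisms preserve orientations. We write $\Z_d$ for the cyclic group, $\wh\Z_p$ and $\wh\Q_p$ for the $p$-adic integers and numbers, and $M_k=M\#k(S^2\times S^2)$. Hermitian forms are linear in the first variable. The hyperbolic form over the ring at hand is $H^k$, with standard basis $e_i,f_i$. A homeomorphism of a closed simply-connected $4$-manifold that induces the identity on $H_2$ is isotopic to the identity \cite{Perron,Quinn,GGHKP}; all our isotopies arise this way.

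\section{The algebraic topology of the exterior}\label{sec:AlgTop}

Let $F\subseteq M$ be a simple immersed surface, with $M,x,d,r,\sigma$ as in Theorem~\ref{thm:General} but with $r$ arbitrary. Put $c=c_++c_-$. Around the $i$-th double point, of sign $\varepsilon_i$, choose a ball $B_i$ with a chart in which $F$ is $\{zw=0\}$ with its complex orientation. The chart reverses the orientation of $M$ if $\varepsilon_i=-1$. Let $F^\circ$ be the part of $F$ outside the open balls, and let $N$ be the union of the balls with a normal disc bundle of $F^\circ$ \cite[Section 9.3]{FQ}. The \emph{exterior} is $X=M\setminus\operatorname{int}N$, and we set $Y=\partial X$.

The group $\pi_1(X)=H_1(X)=\Z_d$ is generated by the class $t$ of a meridian $\mu$. Write
\[
\Lambda=\Z[t]/(t^d-1),\qquad \eta=1-t,\qquad I=\eta\Lambda,
\]
and let $\lambda$ denote the equivariant intersection form. Since $H_2(\Z_d)=0$, the group $\pi_2(X)$ maps onto $x^\perp\subseteq H_2(M)$. We call $u\in\pi_2(X)$ \emph{even} if $\lambda(u,u)=a+\ol a$ for some $a\in\Lambda$. By Wall's self-intersection formula, this holds exactly when the image of $u$ in $H_2(M)$ has even square.

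The \emph{smoothing} $F^s$ is the embedded surface of genus $g+c$ obtained by replacing $\{zw=0\}$ with the annulus $\{zw=\epsilon\}$ in each ball. The core $\delta_i$ of the annulus bounds the vanishing disc $\Delta_i=\{w=\ol z,\ |z|^2\leq\epsilon\}$. The exterior $X^s$ of $F^s$ is obtained from $X$ by attaching $2$-handles, with cocores $\Delta_i$, along the differences of the two local meridians. Hence $F^s$ is simple, and intersecting with the $\Delta_i$ gives a split exact sequence
\begin{equation}\label{eq:Smoothing}
0\to\pi_2(X)\to\pi_2(X^s)\to\Lambda^c\to0.
\end{equation}

\begin{proposition}\label{prop:Twisted}
Let $\zeta\neq1$ be a $d$-th root of unity in a field $\Bbbk$. Then $H_2(X;\Bbbk_\zeta)=\pi_2(X)\otimes_\Lambda\Bbbk_\zeta$ has dimension $r$ and pairs nonsingularly with $H_2(X;\Bbbk_{\zeta^{-1}})$. For $\zeta=e^{2\pi ij/d}$ there is an orthogonal decomposition
\[
H_2(X^s;\C_\zeta)=H_2(X;\C_\zeta)\oplus\bigoplus\C\Delta_i,\qquad\lambda(\Delta_i,\Delta_i)=-\varepsilon_i,
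\]
and $H_2(X;\C_\zeta)$ has signature $\sigma_j=\sigma(M)-\frac{2j(d-j)}{d^2}x\cdot x+c_+-c_-$.
\end{proposition}
\begin{proof}
We have $H_*(\Z_d;\Bbbk_\zeta)=0$. This identifies $H_2$ and shows that $H_0$ and $H_1$ vanish. Also $H_3$ vanishes by duality, because $(X,Y)$ is $1$-connected. So the dimension is $\chi(X)=r$. The manifold $Y$ is a union of circle bundles along tori, with meridians as fibres. Thus it is $\Bbbk_\zeta$-acyclic and the pairing is nonsingular.

The space $X^s\cap B_i$ is the exterior of a pushed-in Hopf band, and is homotopy equivalent to a torus with a $2$-cell attached. Its second homology over $\Z[t^{\pm1}]$ is generated by a class $v_i$ that meets $\Delta_i$ in a unit multiple of $\eta$. The Seifert matrix $(-\varepsilon_i)$ gives $\lambda(v_i,v_i)=-\varepsilon_i\eta\ol\eta$. Hence $v_i=\eta\Delta_i$ over $\C_\zeta$, up to sign and a power of $t$, and the decomposition follows. Finally $H_2(X^s;\C_\zeta)$ has signature $\sigma(M)-2j(d-j)x\cdot x/d^2$; see \cite{Rokhlin,LW97}.
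\end{proof}

Put $V_1=H_2(M;\Q)$, and $V_m=H_2(X;\Q(e^{2\pi i/m}))$ for each divisor $m>1$ of $d$. Then $V=\bigoplus_{m\mid d}V_m$ is a nonsingular hermitian module over $\Lambda\otimes\Q$. Let $L\subseteq V$ be the image of $\pi_2(X)$. It spans the orthogonal complement of $x$ in $V$, and the kernel of $\pi_2(X)\to L$ lies in the radical of $\lambda$. If $F$ is viewed in $M_k$, then $L$ becomes $L\oplus H^k$. We call $V_m$ \emph{indefinite} if it is so under at least one complex embedding.

\begin{corollary}\label{cor:Indefinite}
We have $|\sigma|\leq r$. For $m>1$ the space $V_m$ is indefinite, unless $|\sigma|=r$ and either $m=2$ or $m=d=3$.
\end{corollary}
\begin{proof}
Define $\sigma_0$ by the same formula, so that $|\sigma_0|\leq r$. As $\sigma=\sigma_{\lfloor d/2\rfloor}$, we get $|\sigma|\leq r$. If $x\cdot x=0$, then $M$ is indefinite and $|\sigma_j|=|\sigma_0|<r$. Otherwise $\sigma_{d/m}$ lies strictly between $\sigma_0$ and $\sigma$, except that it equals $\sigma$ if $m=2$ or $m=d=3$.
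\end{proof}

Capping off with meridian discs gives a surjection $H_2(X,\mu;\Lambda)\to H_2(X,\mu;\Z)\to H_2(M)$. Since $\mu$ is acyclic at nontrivial characters, $H_2(X,\mu;\Lambda)$ also maps to the other $V_m$. Its image $\wh L\subseteq V$ is a lattice of full rank containing $L$. The form is $\Lambda$-valued on $\wh L$, as one sees by pushing $\mu$ to a parallel meridian. We write $\wt y\in\wh L$ for a lift of $y\in H_2(M)$. Then $\lambda(\wt y,\wt y')$ augments to $y\cdot y'$, and $\eta\wt y\in L$ because $t$ acts trivially on $H_1(\mu;\Lambda)=\Z$. As $\eta+\ol\eta=\eta\ol\eta$, we have
\begin{equation}\label{eq:Lift}
\lambda(\eta\wt y,\eta\wt y)=a+\ol a\qquad\text{with }a=\eta\,\lambda(\wt y,\wt y).
\end{equation}

\begin{proposition}\label{prop:Vectors}
If $r\geq2$, there are $v,w\in L$ with zero component in $V_1$, and $a,b\in I$ with $\lambda(v,v)=a+\ol a$ and $\lambda(w,w)=b+\ol b$, such that one of the following holds:
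\begin{enumerate}
\item $\lambda(v,w)\equiv\eta\pmod{I^2}$;
\item $\lambda(v,w)\equiv\eta^2\pmod{I^3}$ and $ab\in2I^2+I^3$.
\end{enumerate}
\end{proposition}
\begin{proof}
A simple closed curve $\alpha\subseteq F^\circ$ has a push-off to $Y$ that bounds a singular disc $D_\alpha$ in $X$. Cut the rim torus $\alpha\times\mu$ along the push-off and cap it with two copies of $D_\alpha$. This gives $v_\alpha\in\pi_2(X)$ that is nullhomologous in $M$ and maps to $\eta D_\alpha\in H_2(X,Y;\Lambda)$. Counting intersections with the rim torus gives
\begin{equation}\label{eq:Rim}
\lambda(D_\alpha,v_\beta)\equiv\pm\alpha\cdot\beta\pmod I,
\end{equation}
with a universal sign. So (1) holds if $g\geq1$.

If $b_2(M)\geq2$, choose a primitive $y\in H_2(M)$ of even square and $y'$ with $y\cdot y'=-1$. By \eqref{eq:Lift}, the vectors $v=\eta\wt y$ and $w=\eta\wt y'$ satisfy (2).

Otherwise $F$ has a double point. Blow it up with the orientation for which the exceptional sphere meets the two sheets with opposite signs. We get a simple surface of class $(x,0)$ in $M\#\pm\C P^2$. Its exterior $X'$ is the union of $X$ with a neighbourhood of an annulus whose core is a meridian, so $H_2(X',X;\Lambda)=\Z$. The cokernel of $\pi_2(X)\to H_2(X',\mu;\Lambda)$ is therefore an extension of torsion-free trivial modules. As $t$ has finite order, it acts trivially on this cokernel. So the vectors $\eta\wt y,\eta\wt y'$ constructed in the blow-up come from $\pi_2(X)$.
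\end{proof}

\section{A union of exteriors and the stable classification}\label{sec:Stable}

Let $F_0,F_1\subseteq M$ be simple surfaces of the same type, with their double points numbered so that the signs agree. A homeomorphism $(N_0,F_0)\to(N_1,F_1)$ is \emph{admissible} if it is the identity in the charts and a bundle map over $F_0^\circ$. A \emph{stable equivalence} is a homeomorphism of some $M_k$ that restricts to an admissible one. Represent $u\in H^1(F_0)$ by a map to $S^1$ that is constantly $1$ in the balls, and let $G_u\colon N_0\to N_0$ rotate the fibres by this map. It acts on $H_1(Y_0)$ by $a\mapsto a+u(a)\mu$.

\begin{proposition}\label{prop:Stable}
Let $h\colon F_0^\circ\to F_1^\circ$ be a homeomorphism that agrees with the charts on the boundary. If $x$ is not characteristic, then $h$ extends to a stable equivalence $\Phi$. If $x$ is characteristic, this holds after possibly composing $h$ with the cube of a Dehn twist, and moreover $\Phi|_{N_0}\circ G_u^d$ extends to a stable equivalence for every $u$.
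\end{proposition}
\begin{proof}
Relative to the Seifert framings of the Hopf links, both disc bundles have Euler number $x\cdot x$. So $h$ extends to an admissible $\varphi\colon N_0\to N_1$. Let $\rho_i\colon H_1(Y_i)\to\Z_d$ be induced by inclusion in $X_i$. Since $H_1(Y_0)/\langle\mu\rangle=H_1(F_0)$ is free, we can compose $\varphi$ with some $G_u$ to get $\rho_1\varphi_*=\rho_0$. Composing further with any $G_u^d$ preserves this. Now $Z=X_0\cup_\varphi-X_1$ has fundamental group $\Z_d$, and $X_i\to Z$ is an isomorphism on $\pi_1$. We next arrange that $\wt Z$ is spin if the $\wt X_i$ are, that is, if $x^\perp$ is even.

Suppose that $x$ is characteristic. Then $M\setminus F_i^s$ has a unique spin structure that does not extend over $F_i^s$. It induces Rokhlin's quadratic form $q_i$ on $H_1(F_i^s;\Z_2)$, whose Arf invariant is $(x\cdot x-\sigma(M))/8+\ks(M)$; see \cite{FK,KT}. Under $\varphi$, the two spin structures on $N_0\setminus F_0^s$ differ by a class in $H^1(F_0;\Z_2)$, and $q_0,q_1$ differ by its image under the injection into $H^1(F_0^s;\Z_2)$. This image is dual to a simple closed curve $\alpha\subseteq F_0^\circ$. Equality of the Arf invariants gives $q_0(\alpha)=0$, so every odd power of the Dehn twist along $\alpha$ takes $q_0$ to $q_1$. After changing $h$ by the cube of this twist, every admissible extension matches the spin structures, and $Z$ is spin.

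Suppose that $x^\perp$ is even and $x$ is not characteristic. Choose $y$ with $x\cdot y=d$. As $H_2(M)=x^\perp\oplus\Z y$, the number $y\cdot y+d$ is odd. A framed link $a\subseteq Y_i$ with $\rho_i(a)=0$ bounds an oriented surface in $X_i$. Let $n_i(a)\in\Z_2$ be its self-intersection number relative to the framing; this is independent of the surface since $x^\perp$ is even. A class in $H_2(Z)$ with Mayer--Vietoris boundary $a$ has square $\omega(a)=n_0(a)+n_1(\varphi a)$ modulo $2$. Thus $\omega$ is a homomorphism on $\ker\rho_0$. For $d$ parallel meridians with the product framing we have $n_i=y\cdot y$, so $\omega$ factors through $\ker\rho_0/\langle d\mu\rangle=H_1(F_0)$. Each time $a$ crosses a torus dual to $u$, the map $G_u^d$ has the effect of adding $d$ meridians and resolving $d$ crossings. Each resolution changes the framing by one. Hence
\[
n_0(G_u^da)=n_0(a)+u(a)(y\cdot y+d)=n_0(a)+u(a).
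\]
Composing $\varphi$ with $G_u^d$, where $u$ lifts $\omega$, makes the form of $Z$ even. Then $\wt Z$ is spin.

In all cases $Z$ now has the same $w_2$-type as $X_0$, and hence as the double of $X_0$. Both closed manifolds have Euler characteristic $2r$ and vanishing signature and Kirby--Siebenmann invariant. Their intersection forms have the same parity, so they are isometric. Closed $4$-manifolds with finite cyclic fundamental group are classified by these data \cite[Theorem C]{HK}. So $Z$ is homeomorphic to the double, and has a nullbordant normal $1$-smoothing. This restricts to normal $1$-smoothings of the $X_i$. By Kreck's stable classification \cite[Theorem 2 and Corollary 3]{Kreck}, the map $\varphi|_{Y_0}$ extends to a homeomorphism $X_0\#k(S^2\times S^2)\to X_1\#k(S^2\times S^2)$.
\end{proof}

\begin{proposition}\label{prop:StableExistence}
For large $k$ there is a simple surface of type $(x,g,c_+,c_-)$ in $M_k$, unless $g=c=0$, the class $x$ is characteristic, and $(x\cdot x-\sigma(M))/8+\ks(M)$ is odd.
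\end{proposition}
\begin{proof}
By \cite{LW93,LW97}, for large $k$ the class $x$ is represented by a simple embedded torus, and by a simple embedded sphere unless $x$ is characteristic with Arf invariant one. Trivial tubes and local kinks preserve simplicity. So it suffices, when the Arf invariant is one, to find a sphere with one double point of a prescribed sign.

A nonseparating curve on the torus bounds an immersed disc with interior in the complement. Rokhlin's form is $1$ on the curve, so the relative Euler number of the disc is odd. Add kinks to the disc to make it $-1$ or $+1$, as desired. Tube the disc into $S^2\times\mathrm{pt}$ in a new summand, and remove its double points by tubing into parallel copies of $\mathrm{pt}\times S^2$. The disc is now embedded, has the same Euler number, and has a dual sphere disjoint from the torus. Near the disc the torus is $\{zw=\epsilon\}$, and we replace this by $\{zw=0\}$. This removes the disc from the complement, which does not change $\pi_1$ because of the dual sphere.
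\end{proof}

\section{Realising isometries}\label{sec:Realise}

Let $(e,f)$ be one of the pairs $(e_i,f_i)$ or $(f_i,e_i)$, let $u$ be orthogonal to $e$ and $f$, and suppose $\lambda(u,u)=a+\ol a$. The associated \emph{transvection} is the isometry
\[
\tau(e,u,a)\colon z\mapsto z+\lambda(z,e)u-\lambda(z,u)e-a\lambda(z,e)e.
\]
An isometry $\psi$ of $V\oplus H^k$ is \emph{realisable} if, for some $l$, the map $\psi\oplus\Id_{H^l}$ is induced by a homeomorphism of $M_{k+l}$ that is the identity on $N$. Realisable isometries form a group. The next proposition is standard (compare \cite{CS,HK}), and we include the version we need.

\begin{proposition}\label{prop:Geometric}
The following assertions hold.
\begin{enumerate}
\item Every isometric embedding $H^k\to L$ comes from a decomposition $X=X'\#k(S^2\times S^2)$.
\item Transvections with $u\in L\oplus H^k$ and $a\in\Lambda$ are realisable.
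\item Every isometry of $H^k$ over $\Lambda$ is stably a product of transvections, interchanges $e_i\leftrightarrow f_i$, and multiplications of a pair $(e_i,f_i)$ by $\pm t^j$. In particular it is realisable.
\item If a stable equivalence $\Phi$ from $F_0$ to $F_1$ is the identity on $H^k\subseteq V\oplus H^k$, then some homeomorphism $(M,F_0)\to(M,F_1)$ induces the same map as $\Phi$ on $H_2(M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every $a\in\Lambda$ with $a+\ol a=0$ has the form $b-\ol b$. So $\lambda$ determines the self-intersection form. Thus (1) follows by lifting the embedding to $\pi_2(X)$ and applying \cite[Theorem 10.3]{FQ}.

For (2), write the stabilised exterior as $Q\#(S^2\times S^2)$, where the last summand carries $(e,f)$. Lift $u$ to $\pi_2$, write $\tau$ for the transvection, and apply the same theorem to $(e,\tau f)$ to get a second decomposition $Q'\#(S^2\times S^2)$. Thicken the manifold and attach a $3$-handle on each side, along the sphere $f$ of the first decomposition and the sphere $e$ of the second. As $\lambda(e,f)=1$, this is an $s$-cobordism rel.\ boundary from $Q$ to $Q'$, hence a product \cite[Theorem 7.1A]{FQ}. Take the connected sum of the resulting homeomorphism with the identity of $S^2\times S^2$. Both on $\pi_2$ and on $H_2(M_k)$, it sends $(e,f)$ to $(e,\tau f)$ and moves vectors of $\langle e,f\rangle^\perp$ by elements of $\langle e,f\rangle$. The only such isometry is $\tau$.

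For (3), the determinant $\alpha$ of an isometry satisfies $\alpha\ol\alpha=1$, so $\alpha=\pm t^j$. As $SK_1(\Lambda)=0$ \cite{BMS}, the isometry is simple. The factorisation is then the statement $L_5^s(\Z[\Z_d])=0$ \cite{Bak,Wall76}, in the description of \cite[Chapter 6]{Wall70}. Interchanges and signs are realised on $S^2\times S^2$, and $t^j$ by sliding a summand around a loop.

For (4), the classes $\Phi_*e_i,\Phi_*f_i\in\pi_2$ differ from $e_i,f_i$ by elements of $\ker(\pi_2(X_1)\to V)$. Transvections along these elements remove the difference and act trivially on $V\oplus H^k$. The handle construction above, with $k$ handles on each side, now gives an $s$-cobordism rel.\ boundary from $X_0$ to $X_1$, and hence the homeomorphism.
\end{proof}

To produce more isometries we use a unitary variant of the Whitehead lemma. Adjoints are taken with respect to the standard form on $R^n$.

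\begin{proposition}\label{prop:Whitehead}
Let $Q$ be a hermitian module over a commutative ring $R$ with involution. Let $j\colon R^n\to Q$ be linear, and suppose that $h=j^*j$ has the form $b+b^*$. Let $\xi\in M_n(R)$ satisfy $\xi+\xi^*+\xi^*h\xi=0$, so that $\psi=1+j\xi j^*$ is an isometry. Then for some isometry $\alpha$ of $H^n$, the map $\psi\oplus\alpha$ is a product of transvections with $u\in\im(j)\oplus H^n$.
\end{proposition}
\begin{proof}
Let $E$ be the span of the $e_i$. Let $U^+$ be the group of isometries that are the identity on $E$ and on $E^\perp/E$, and send each $f_i$ into $\im(j)\oplus H^n$. Define $U^-$ by interchanging $e_i$ and $f_i$. Correcting the images of $f_1,\dots,f_n$ in turn shows that $U^+$ is generated by transvections of the required kind, and likewise for $U^-$.

Define $j'\colon R^n\to H^n$ by $j'(z)=\sum z_ie_i-\sum(bz)_if_i$. Then $j'^*j'=-h$, so $\psi'=1-j'\xi j'^*$ is an isometry of $H^n$. The matrix $\beta=1+\xi h$ has the same determinant as $\psi'$, so it is invertible. The map $J=j+j'$ has isotropic image, and therefore some $\epsilon\in U^-$ sends the $e_i$ to the images under $J$ of the basis vectors. The isometry $\Psi=\psi\oplus\psi'$ satisfies
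\[
\Psi J=J\beta,\qquad \Psi z-z=J\xi j^*z\quad\text{for }z\perp\im(J).
\]
So $\epsilon^{-1}\Psi\epsilon$ acts by $\beta$ on $E$ and trivially on $E^\perp/E$. It therefore equals $\nu H(\beta)$, where $\nu\in U^+$ and $H(\beta)=\beta\oplus(\beta^*)^{-1}$ acts on $H^n$. Since $H(\beta)$ normalises $U^-$, we get $\Psi H(\beta)^{-1}\in U^-U^+U^-$. Take $\alpha=\psi'H(\beta)^{-1}$.
\end{proof}

For a prime $p$, let $\Gamma_p$ be the closure of the group generated by the transvections with $u\in(L\oplus H^k)\otimes\wh\Z_p$ and $a\in\Lambda\otimes\wh\Z_p$. It fixes $x$ and preserves $(\wh L\oplus H^k)\otimes\wh\Z_p$.

\begin{corollary}\label{cor:Congruence}
Given $k$, there is $n>0$ with the following property. If an isometry $\psi$ of $\wh L\oplus H^k$ fixes $x$, and for each $p\mid n$ is congruent modulo $n$ to an element of $\Gamma_p$, then $\psi$ is realisable.
\end{corollary}
\begin{proof}
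Choose $j\colon\Lambda^l\to V\oplus H^k$ with image $2(L\oplus H^k)$, which consists of even vectors. Choose a $\Lambda\otimes\Q$-linear map $q$ in the other direction such that $jq$ is the identity on the orthogonal complement of $x$. For an isometry $\psi$ fixing $x$, put $\xi=q(\psi-1)q^*$. Then $\psi=1+j\xi j^*$, and $\xi+\xi^*+\xi^*j^*j\xi=q(\psi^*\psi-1)q^*=0$. For a suitable $n$, the matrix $\xi$ is integral whenever $\psi\equiv1\pmod n$. Such $\psi$ are realisable by Propositions~\ref{prop:Geometric} and~\ref{prop:Whitehead}.

For fixed $e$ the pairs $(u,a)$ form a unipotent algebraic group, so the integral pairs are dense in the product of the groups of $p$-adic integral pairs. Hence any $\psi$ as in the statement is congruent modulo $n$ to a product of integral transvections.
\end{proof}

\begin{corollary}\label{cor:Homology}
Simple surfaces of the same type are related by a stable equivalence that induces the identity on $H_2(M_k)$.
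\end{corollary}
\begin{proof}
By Proposition~\ref{prop:Stable}, it suffices to show that every isometry $\phi$ of $Q=H_2(M_k)$ fixing $x$ is stably the first component of a realisable isometry. Let $A\subseteq x^\perp$ be the sublattice of vectors of even square, and let $j\colon\Z^n\to A$ be a basis. Then $\phi=1+j\xi j^*$ for a unique rational $\xi$, which satisfies the equation of Proposition~\ref{prop:Whitehead}. The dual of $A$ is generated by pairing with $Q$ and with $w/2$, where $w$ is characteristic. As $(\phi-1)Q\subseteq A$, the matrix $\xi$ is integral provided that $(\phi w-w)/2\in x^\perp$ lies in $A$.

If it does not, then $\wt X$ is not spin, so $X\#(S^2\times S^2)\cong X\#\C P^2\#\ol{\C P}{}^2$. Complex conjugation on the summand $\C P^2$ realises a reflection, and composing with it corrects the parity. Now Proposition~\ref{prop:Whitehead} applies over $\Z$. Its transvections lift to $\Lambda$, because vectors of $A$ lift to even vectors, and $\alpha$ is realisable by Proposition~\ref{prop:Geometric}~(3).
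\end{proof}

\section{Cancellation}\label{sec:Cancel}

Let $W$ be a nonsingular hermitian space over $\Q(e^{2\pi i/m})$ of dimension at least $3$, where $m>1$. An isometry of $W$ or of $W\otimes\wh\Q_p$ is \emph{special} if it has determinant one and, when $m=2$, trivial spinor norm. Transvections are special. We use two classical facts.
\begin{itemize}
\item[(A)] The special isometries of $W\oplus H^k$ act transitively on isometric embeddings of $H^k$. This holds over each $\wh\Q_p$, and over $\Q$ if $W$ is indefinite. It follows from Witt's theorem, since isometries of $W$ attain all possible determinants and spinor norms \cite[91:6 and 101:8]{OMeara}.
\item[(B)] Strong approximation: if $W$ is indefinite, its special isometries are dense in the group of special isometries over the finite adeles \cite[104:4]{OMeara}, \cite[Theorem 7.12]{PR}.
\end{itemize}

The ring $\Lambda\otimes\wh\Z_p$ is a product of \emph{blocks}, each of which is a local ring or a pair of local rings exchanged by the involution. The \emph{principal} block is the group ring of the Sylow $p$-subgroup of $\Z_d$. In the other blocks $\eta$ is a unit and $\eta^{-1}+\ol\eta^{-1}=1$. Over these blocks every vector is therefore even, and hyperbolic pairs and transvections lift from the quotient by the Jacobson radical. By Proposition~\ref{prop:Twisted}, over that quotient $L$ is nonsingular of rank $r$. In particular, if $r\geq2l+1$, then $L$ contains $H^l$ over every nonprincipal block.

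\begin{proposition}\label{prop:Cancel}
Let $S=\{1\}$, or let $S=\{1,2\}$ with $M=\C P^2$ and $d$ even. Suppose that $r\geq3$ and that $V_m$ is indefinite for all $m\notin S$. Let $\iota\colon H^k\to L\oplus H^k$ be an isometric embedding that agrees with the inclusion in the components $m\in S$. Then there is a realisable $\psi$, trivial on $H_2(M_k)$, such that $\psi\iota$ is the inclusion.
\end{proposition}
\begin{proof}
Let $J$ be the ideal $(1-t)$ or $(1-t^2)$ respectively. Call an isometry \emph{$S$-trivial} if it is the identity in the components $m\in S$. We first work over a block $A$ at a prime $p$, using $S$-trivial elements of $\Gamma_p$.

\emph{Step 1: we arrange that $\iota(e_i)=\alpha_ie_i$ and $\iota(f_i)=\ol\alpha_i^{-1}f_i$, for units $\alpha_i\in1+JA$.} We treat the pairs one at a time, working in the orthogonal complement of those already treated. Write $\iota(e)=\alpha e+\beta f+z$ with $z\perp e,f$. If $\alpha$ is a unit, a transvection $\tau(f,\cdot,\cdot)$ takes $\iota(e)$ to $\alpha e$. A transvection $\tau(e,\cdot,\cdot)$ then takes the image of $f$ to $\ol\alpha^{-1}f$. Both are $S$-trivial.

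If $JA\neq A$, then $A$ is local and $\alpha\in1+JA$ is a unit. If $JA=A$, then $S$-triviality is vacuous, and we make $\alpha$ a unit by working modulo the Jacobson radical. There $z$ lies in a nonsingular space of rank at least $3$ over a finite field, or in the sum of such a vector space and its dual. The transvections $\tau(e,w,\cdot)$ and $\tau(f,w,\cdot)$ add $\beta w$ and $\alpha w$ to $z$, so we can make $z$ nonzero in each factor. Then there is an isotropic $w$ with $\lambda(z,w)=1$, and $\tau(e,\ol sw,0)$ replaces $\alpha$ by $\alpha-s$, for any $s$.

\emph{Step 2: we reduce the $\alpha_i$ to powers of $t$.} Fix a pair $(e,f)$. Let $\mathcal U$ be the closed group of units $\alpha$ for which some $S$-trivial element of $\Gamma_p$ sends $(e,f)$ to $(\alpha e,\ol\alpha^{-1}f)$ and fixes the other pairs. Let $v,w\in L\otimes_\Lambda A$ and suppose that $\tau(e,w,b)$ is $S$-trivial. Then so is $\tau(f,v,a)^{-1}\tau(e,w,b)\tau(f,v,a)$, and this sends $e$ to a vector with $e$-coefficient
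\begin{equation}\label{eq:Unit}
1-\lambda(v,w)+ab.
\end{equation}
By Step 1, this lies in $\mathcal U$ whenever it is a unit. Over a nonprincipal block, take $v=e'$, $w=\ol sf'$ and $a=b=0$, where $(e',f')$ is a hyperbolic pair in $L\otimes_\Lambda A$ and $s\in JA$. This shows that $\mathcal U$ contains every unit in $1+JA$.

Now let $A$ be principal, and write $I,J$ also for their images in $A$. The group $1+J$ is complete for the filtration $1+JI^n$, whose successive quotients are the finite cyclic groups $JI^n/JI^{n+1}$. For $n=0$ the quotient is generated by $t$ or $t^2$, according to $S$. We show that $\mathcal U$ contains a generator for each $n\geq1$.

Suppose that $S=\{1\}$ or that $p$ is odd, so that $J=I$. Take $v,w,a,b$ from Proposition~\ref{prop:Vectors} and replace $(w,b)$ by $(\ol sw,s\ol sb)$. Then \eqref{eq:Unit} becomes $1-s\lambda(v,w)+s\ol sab$. In case (1) take $s=\eta^n$. In case (2) take $s=\eta^{n-1}$ if $n\geq2$. If $n=1$, one of $s=\pm1$ works, because $ab\in2I^2+I^3$.

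Suppose that $S=\{1,2\}$ and $p=2$. Let $y$ be the class of a line, so that $\kappa=\lambda(\wt y,\wt y)$ is a unit of $A$. Take $v=\eta\wt y$ and $a=\eta\kappa$ as in \eqref{eq:Lift}. For $n=1$ take $w=0$ and $b=t-t^{-1}$. For $n\geq2$ take $w=\ol sv$ and $b=s\ol sa$, where $s=(t-t^{-1})\eta^{n-2}$.

Thus over the principal block each $\alpha_i$ can be changed to a power of $t$, which is an even power if $2\in S$. By the Chinese remainder theorem we may use the same power $t_i$ at all primes, and then also over all nonprincipal blocks. Let $\iota'$ be the embedding $e_i\mapsto t_ie_i$, $f_i\mapsto t_if_i$. For every $p$ we have found an $S$-trivial $\gamma_p\in\Gamma_p$ with $\gamma_p\iota=\iota'$.

\emph{Step 3: we pass to a global isometry.} By (A) there is an $S$-trivial rational isometry $\gamma$, special in each component, with $\gamma\iota=\iota'$. The elements $\gamma_p\gamma^{-1}$ fix $H^k$, so they form a special adelic isometry of $\bigoplus_{m\notin S}V_m$. Use (B) to approximate it by a rational isometry $h$. If the approximation is close enough, $h\gamma$ preserves $\wh L\oplus H^k$ and satisfies the hypothesis of Corollary~\ref{cor:Congruence}. So $h\gamma$ is realisable, and $h\gamma\iota=\iota'$. Finally remove the $t_i$ using Proposition~\ref{prop:Geometric}~(3).
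\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:General}]
For (2), take a stable equivalence $\Phi$ from Corollary~\ref{cor:Homology}. By Corollary~\ref{cor:Indefinite}, we can apply Proposition~\ref{prop:Cancel} to $\iota=\Phi_*|_{H^k}$ with $S=\{1\}$; this step is not needed if $d=1$. Proposition~\ref{prop:Geometric}~(4) then gives a homeomorphism $(M,F_0)\to(M,F_1)$ that is the identity on $H_2(M)$.

In (1), necessity is Corollary~\ref{cor:Indefinite}. Conversely, take a simple surface of the given type in some $M_k$ with $k\geq1$, by Proposition~\ref{prop:StableExistence}. Let $L\subseteq V$ be its lattice. We look for an isometric embedding $H^k\to L$ whose first component is the standard $H^k\subseteq H_2(M_k)$.

Such an embedding $\iota_p$ exists over each $\wh\Z_p$. Over the nonprincipal blocks this was noted above. Over the principal block, lift $e_i,f_i$ to even vectors of $L$. Their Gram matrix differs from the hyperbolic one by $B+B^*$, where $B$ has entries in $I$, and successive approximation removes this error by a change of basis that is the identity modulo $I$.

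Every $\sigma_j$ lies between $\sigma_0$ and $\sigma$, so $|\sigma_j|\leq r$. For $m>1$ the space $V_m$ has dimension $r+2k$, and thus contains $H^k$ at the infinite places too. The Hasse principle gives a rational embedding $\iota$ with standard first component. By (A) we have $\iota_p=\gamma_p\iota$, with $\gamma_p$ special and trivial on $V_1$. For almost all $p$ we may take $\iota_p=\iota$ and $\gamma_p=1$. By (B) there is then a rational $\gamma$, trivial on $V_1$, with $\gamma\iota(H^k)\subseteq L$.

Proposition~\ref{prop:Geometric}~(1) now gives $M_k=M'\#k(S^2\times S^2)$, where $M'$ contains a simple surface of the required type and $H_2(M')=H_2(M)$ inside $H_2(M_k)$. As $\ks(M')=\ks(M)$, this identification is induced by a homeomorphism \cite[Theorem 10.1]{FQ}.
\end{proof}

\section{The marked lattice}\label{sec:Marked}

From now on $M=\C P^2$ and $y$ is the class of a line. In this section $d$ is even and $m=2$, or $d=m=3$. Put $\zeta=e^{2\pi i/m}$, $R=\Z[\zeta]$ and $\theta=1-\zeta$, so that $R/\theta=\F_m$. For a simple surface $F\subseteq M_k$ of class $dy$, let $Y^s=\partial X^s$ and
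\[
T=H_2(X^s,Y^s;R),\qquad D=H_2(X^s;R),\qquad K=\im(\pi_2(X^s)\to D).
\]
We have $H_1(X^s;R)=0$, and $H_3(X^s)$ vanishes with any coefficients. So $D$ is free, $T$ is its dual lattice $D^*$, and $K\subseteq D\subseteq T\subseteq K^*$.

For $k=0$, the \emph{marked lattice} $T(F)$ is $(T,\lambda)$ together with the vectors $\Delta_i\in T$. It is a topological invariant of $(\C P^2,F)$. Indeed, the balls of any two charts at a double point are interleaved. So the local torus in $\C P^2\setminus F$, with its unordered pair of oriented meridians, is well defined up to homotopy. These tori determine the homotopy type of $X^s$ and, up to units, the classes $v_i=\theta\Delta_i$. By Proposition~\ref{prop:Twisted}, they also determine the form.

\begin{proposition}\label{prop:Filtration}
The following assertions hold.
\begin{enumerate}
\item We have $T/D=H_1(F^s;\F_m)$, with $\Delta_i$ corresponding to $\delta_i$. The pairing $\theta\lambda$ modulo $\theta$ is the intersection form, up to a universal sign.
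\item We have $T/K=H_1(\wt Y^s;\F_m)$. The subgroup $D/K\cong\F_m$ is generated by the fibre $\wt\mu$, which is represented by $\pm\wt y$. Moreover $K=\{z\in D\mid\lambda(z,\wt y)\in\theta R\}$.
\item We have $\theta T\subseteq K$, with equality if $k=0$.
\item Pairing with the $\Delta_i$ maps $K$ onto $R^c$, with kernel the image of $\pi_2(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The sequence of the pair gives $T/D=H_1(Y^s;R)$. This is $H_1(F^s;\F_m)$, because the $R$-homology of a fibre is $\F_m$ in degree zero. The pairing is given by \eqref{eq:Rim}.

Tensoring the sequence of the pair over $\Lambda$ with $R$ gives $T/K=H_1(\wt Y^s)\otimes_\Lambda R$. Here $\wt Y^s$ is a circle bundle of Euler number $d$, on whose homology $t$ acts trivially. So $T/K$ is an $\F_m$-vector space of dimension $1+2(g+c)$. This is the rank of $T$ when $k=0$, which proves (3). Next, $D=H_2(X^s,\mu;\Lambda)\otimes_\Lambda R$, and $H_2(X^s,\mu;\Lambda)/\pi_2(X^s)\cong\Z$ is detected by intersection with $y$. This proves (2). Finally (4) follows from \eqref{eq:Smoothing}.
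\end{proof}

If an isometry $\psi$ of these lattices is trivial on $T/K$, then on $K^*/K$ the map $\psi-1$ factors through a homomorphism $K^*/T\to D/K$ between groups of order $m$. Multiplication by $\theta$ is a nonzero such homomorphism, since $\wt y/\theta\in K^*$. Therefore
\begin{equation}\label{eq:Scalar}
\text{an isometry that is trivial on $T/K$ acts on $K^*/K$ as a power of $\zeta$.}
\end{equation}

The next proposition supplies the homeomorphisms that account for the double points.

\begin{proposition}\label{prop:Rotate}
For each $i$ there is a stable self-equivalence of $F$ whose induced map, after multiplication by a power of $\zeta$, is trivial on $K^*/K$, multiplies $\Delta_i$ by $\zeta^{\pm1}$, and fixes the other $\Delta_j$.
\end{proposition}
\begin{proof}
Consider a connected sum of pairs $(M',F')\#(M'',F'')$. Then $D=D'\oplus D''$ and $T=T'\oplus T''$. In the neck $S^3\times[0,1]$, rotate $S^3$ once about the unknot along which the surfaces are joined. This homeomorphism $\Theta$ lifts to the identity on one side and a generating deck transformation on the other. So, up to inversion, it acts by $\zeta$ on a chosen summand and trivially on the other.

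Suppose that $(d,g,c)\neq(3,0,1)$. By Propositions~\ref{prop:Stable} and~\ref{prop:StableExistence}, $F$ is stably such a sum, where $F''\subseteq S^4$ is a sphere with one local kink, which is the $i$-th double point. Its smoothing is a torus with group $\Z$, so the proof of Proposition~\ref{prop:Filtration}~(1) gives $D''=\theta T''\subseteq K$. Let $\Theta$ act by $\zeta$ on $T''$. The second component of any $z\in K^*$ lies in $T''$, so $(\Theta-1)z\in\theta T''\subseteq K$, as required.

If $(d,g,c)=(3,0,1)$, the Arf invariant prevents us from splitting off a kink. Instead take an embedded simple sphere $F'$ of class $(3,3)$ in a stabilisation of $\C P^2\#\C P^2$, and a simple sphere $F''$ of class $3$ with one double point, of the required sign, in a stabilisation of $\ol{\C P}{}^2$. Both exist by Proposition~\ref{prop:StableExistence}. The vector $(1,1,1)$ is characteristic of square one, so the sum of the manifolds is some $M_k$ with $y=(1,1,1)$. Thus $F'\#F''$ is stably equivalent to $F$. Let $\Theta$ act by $\zeta$ on $T'$. It fixes $\Delta_1$ and is trivial on $T/K$. Writing $\wt y=\wt y'+\wt y''$, we have $(\Theta-1)(\wt y/\theta)=-\wt y'$. This is not in $K$, since $\lambda(\wt y',\wt y)\equiv2\pmod\theta$. By \eqref{eq:Scalar}, $\Theta$ acts on $K^*/K$ as $\zeta^{\pm1}$, and $\zeta^{\mp1}\Theta$ is as required.
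\end{proof}

\subsection{The marked lattice determines the surface}

\begin{proof}[Proof of Theorem~\ref{thm:Lattice}~(1)]
Let $\phi\colon T(F_0)\to T(F_1)$ be an isometry of marked lattices. The surfaces have the same type, and we number the double points so that $\phi\Delta_i$ is a unit multiple of $\Delta_i$. Replacing $\phi$ by $-\phi$ if necessary, we assume that it preserves $\wt\mu\in T/K$. Interchanging $z$ and $w$ in a chart reverses $\Delta_i$, so we may assume that all the units are powers of $\zeta$.

By Proposition~\ref{prop:Filtration}, $\phi$ induces a symplectic isomorphism $H_1(F_0^s;\F_m)\to H_1(F_1^s;\F_m)$ matching the $\delta_i$. The pointwise stabiliser of the $\delta_i$ in the symplectic group is generated by Dehn twists along curves in $F^\circ$: it suffices to use the $\delta_i$, a symplectic basis for the remaining genus, and sums of two of these. So the isomorphism comes from a homeomorphism $F_0^\circ\to F_1^\circ$ compatible with the charts. By Proposition~\ref{prop:Stable} it comes from a stable equivalence $\Phi$. Here $x$ is characteristic only if $m=3$, and then the cube of a Dehn twist acts trivially.

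Consider the isometry $\psi=(\phi\oplus\Id)\Phi_*^{-1}$ of the lattices of $F_1\subseteq M_k$. It carries $\Phi_*(H^k)$ onto $H^k$. We keep this property if we change $\Phi$, or multiply $\psi$ by a power of $\zeta$.

\begin{claim*}
We may assume that $\psi$ fixes every $\Delta_i$ and is trivial on $K^*/K$.
\end{claim*}
As $\psi$ is trivial on $T/D$ and on $D/K$, it acts on $T/K$ by $z\mapsto z+\chi(z)\wt\mu$, for some $\chi\in H^1(F_1^s;\F_m)$. If $m=2$, then $K$ is even, so $\lambda(z,z)\in\Q/2\Z$ is well defined on $T/K$. Adding $\wt y$ changes it by $1$, so $\chi=0$. If $m=3$, note that $\chi(\delta_i)=0$, because $\psi\Delta_i-\Delta_i\in\theta T$. So $\chi$ is the reduction of an integral class on the immersed surface. The map $G_u^3$ acts on $H_1(\wt Y^s)$ by $a\mapsto a+u(a)\wt\mu$, so the last assertion of Proposition~\ref{prop:Stable} lets us arrange $\chi=0$. By \eqref{eq:Scalar}, a scalar now makes $\psi$ trivial on $K^*/K$. Composing $\Phi$ with the self-equivalences of Proposition~\ref{prop:Rotate} proves the claim.

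\medbreak

Let $P\subseteq K$ be the orthogonal complement of the $\Delta_i$. By Proposition~\ref{prop:Filtration}~(4), it is the image of $L\oplus H^k$ and is a direct summand of $K$. Hence $K^*$ projects onto $P^*$, and the claim gives $(\psi-1)P^*\subseteq P$. The lattice $P$ is even, since $x^\perp$ is. So Proposition~\ref{prop:Whitehead} applies over $R$, with $j$ a basis of $P$. The resulting transvections lift to $\Lambda$, because vectors of $P$ lift to even vectors, and elements $a\in R$ with $a+\ol a=0$ are integer multiples of $\zeta-\zeta^{-1}$. After stabilising and changing $\Phi$, we may thus assume that $\Phi_*(H^k)=H^k$ in the component $m$. The same holds in the component $1$, where $H^k=x^\perp$.

Projecting $\Phi_*|_{H^k}$ to $H^k$ therefore gives an isometry over $\Z[t]/(t^m-1)$. Factor it using Proposition~\ref{prop:Geometric}~(3) for the group $\Z_m$, and lift the factors to $\Lambda$. After a further change of $\Phi$, the map $\Phi_*|_{H^k}$ is the inclusion in the components $1$ and $m$. If $d=m$, these are all the components. Otherwise $d\geq4$ is even and $r\geq4$, by Corollary~\ref{cor:Indefinite}. That corollary also lets us apply Proposition~\ref{prop:Cancel} with $S=\{1,2\}$. In both cases Proposition~\ref{prop:Geometric}~(4) gives a homeomorphism $(\C P^2,F_0)\to(\C P^2,F_1)$. It fixes $x$, so it is isotopic to the identity.
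\end{proof}

\subsection{The lattices that occur}

Two marked lattices lie in the same \emph{genus} if, for a suitable choice and numbering of the $\Delta_i$, there are isometries matching the $\Delta_i$ over $\R$ and over every $\wh\Z_p$. A genus contains finitely many isometry classes.

For even $d$ we rescale the form on $T$ to $z\cdot w=-2\lambda(z,w)$, and write $^\#$ for duals with respect to it. By Proposition~\ref{prop:Filtration}, $T$ is then even, $T^\#/T\cong D/K$ has order two, and $z\mapsto(z\cdot\Delta_i)_i$ is onto. Also $\Delta_i\cdot\Delta_i=2\varepsilon_i$, and $T$ has rank $1+2(g+c)$ and signature $d^2/2-1$.

We use the gluing description of such lattices from \cite[Section 1.5]{Nikulin}. Let $T'$ be the orthogonal complement of some of the $\Delta_i$. Then $T$ is generated by $T'$, these $\Delta_i$, and vectors $\kappa_i+\Delta_i/2$. The \emph{glue classes} $\kappa_i\in T'^\#/T'$ have order two, and
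\begin{equation}\label{eq:Glue}
T'^\#/T'\cong T^\#/T\oplus\bigoplus\langle\kappa_i\rangle\ \text{ orthogonally},\qquad\kappa_i\cdot\kappa_i\equiv-\varepsilon_i/2\pmod2.
\end{equation}
Conversely, pairwise orthogonal classes of order two with these squares define an even overlattice. We write $T_0$ for the complement of all the $\Delta_i$.

\begin{proof}[Proof of Theorem~\ref{thm:Lattice}~(2) and (3)]
Fix a type with equality in \eqref{eq:Bound}. A simple surface $F$ of this type exists by Theorem~\ref{thm:General} if $r\geq3$. If $r\leq2$, use the conic, the conic with a kink, or the nodal cubic.

For even $d$, we have just seen that $T(F)$ is as described in (3). The lattices in (3) form one genus. Indeed, Milgram's formula determines the form on $T^\#/T$, so \eqref{eq:Glue} determines the discriminant form of $T_0$ together with its glue classes. The signature and discriminant form determine the genus of $T_0$, and isometries of discriminant forms lift over $\wh\Z_p$ \cite[Section 1.9]{Nikulin}.

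For $d=3$, surfaces of the same type also have lattices in the same genus. At $p\neq3$, the complement of the $\Delta_i$ is a unimodular orthogonal summand, and is determined by its rank. At $p=3$, use Corollary~\ref{cor:Homology} and cancel $H^k$ by Step 1 of Proposition~\ref{prop:Cancel}, which needs no hypothesis over the principal block.

It remains to realise every lattice in the genus. For even $d$ we may assume $r\geq4$: otherwise $d=2$ and $c_-\leq2$, and the lattice calculation in Proposition~\ref{prop:CountEven} shows that there is only one class. By the Hasse principle, a lattice in the genus has the form $hT$, where $T=T(F)$ and $h=(h_p)$ is an adelic isometry of $V_m$, extended to fix the $\Delta_i$. We may multiply $h$ on the left by rational isometries, and on the right by isometries preserving $T$. We use this to make $h$ special.

Let $m=2$. For each $p$, the lattice $T_0\otimes\wh\Z_p$ represents $2u$ for every unit $u$. This is clear for odd $p$. For $p=2$ and $g\geq1$, it has an even unimodular binary summand. For $p=2$ and $g=0$, it is twice a diagonal unimodular form of rank at least $4$, and such a form represents every odd class modulo $8$. Reflections in these vectors preserve $T\otimes\wh\Z_p$. They let us make $\det h_p=1$ and change the spinor norms by arbitrary units. Every positive rational number is the spinor norm of a rotation of $V_2$ \cite[101:8]{OMeara}, which deals with the valuations.

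Let $m=3$. As $R$ is principal, $\det h$ is the product of a norm one element of $\Q(\zeta)$ and norm one local units. The former is the determinant of a rational isometry. The latter are attained by scaling a vector of unit norm in $(D\cap V_3)\otimes\wh\Z_p$. Such a vector exists by unimodularity for $p\neq3$, and for $p=3$ we can take $\wt y$.

Now view $F$ in $M_1$ and apply (B) to the indefinite space $V_m\oplus H$. We obtain a rational isometry $\gamma$ such that $\gamma h$ is close to the identity. Extend it by the identity on the other components and on the $\Delta_i$. Then $\gamma h$ preserves the completions of $L\oplus H$ and $T\oplus H$. As $h$ fixes $H$, we get $\gamma(H)\subseteq L\oplus H$. Split off this summand by Proposition~\ref{prop:Geometric}~(1). As in the proof of Theorem~\ref{thm:General}, what remains is a simple surface in $\C P^2$ of the same type. Its marked lattice is the orthogonal complement of $\gamma(H)$ in $T\oplus H$, which is $\gamma(hT)$.
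\end{proof}

\section{Counting marked lattices}\label{sec:Count}

We use standard facts about lattices of small rank from \cite{ConwaySloane}, and write $\epsilon_i$ for orthonormal basis vectors.

\begin{proposition}\label{prop:CountEven}
The marked lattices in Theorem~\ref{thm:Lattice}~(3) form a single isometry class if and only if $d=2$ and $c_-\leq4$, or $d=4$ and $c_-\leq1$.
\end{proposition}
\begin{proof}
Let $T'$ be the complement of the $\Delta_i$ of square $-2$. It is positive definite of rank $d^2/2-1+c_-$. Adding a summand $H$, marked with $e-f$, raises $c_-$ by one and adds $A_1$ to $T'$.

\emph{Degree $2$.} Here $c_+=0$. By \eqref{eq:Glue}, $T'$ is a unimodular lattice of rank $c_-+1$ with its form doubled. If $c_-\leq4$, it is therefore $A_1^{c_-+1}$. For this lattice, glue classes are pairwise orthogonal vectors of $\F_2^{c_-+1}$ of weight $1$ modulo $4$. When $c_-\leq4$ they all have weight one, because the vector of weight five in $\F_2^5$ is not orthogonal to any vector of odd weight. This proves uniqueness. When $c_-\geq5$, we can also use five of the six vectors of weight five in $\F_2^6$, together with basis vectors in the remaining coordinates. Isometries of $T'$ preserve weights, so this gives a second class.

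\emph{Degree $4$.} Here $c_+\leq3$. If $c_-=0$, then $T\cong E_7$. The $63$ pairs of roots correspond to the nonzero vectors of the symplectic space $E_7/2E_7^\#\cong\F_2^6$, and the Weyl group surjects onto $\operatorname{Sp}_6(\F_2)$. The $\Delta_i$ give independent, pairwise orthogonal vectors. So uniqueness follows from Witt's theorem.

If $c_-=1$, the discriminant form of $T'$ has generators of squares $1/2$ and $3/2$. Hence $T'$ has index two in $E_8$ and is not $D_8$. So $T'=E_7\oplus A_1$, and the glue class is $a/2$, where $a$ generates $A_1$. Thus $T=E_7\oplus H$, with the negative marked vector $\Delta$ in $H$. No other marked vector is $\pm a$, since $a+\Delta\in2T$ would contradict surjectivity. The others therefore lie in $E_7$, and the previous case applies.

If $c_-=2$, one lattice has $T'=E_7\oplus A_1^2$. For another take $T'=D_8\oplus A_1$, with glue classes $s+a/2$ and $s'+a/2$, where $s,s'$ are the two spinor classes of $D_8$. Mark it with the roots $\epsilon_{2i-1}-\epsilon_{2i}$ for $i\leq c_+$. The vectors $\epsilon_{2i-1}+\epsilon_8$ show that surjectivity holds. The two lattices $T'$ remain distinct after adding copies of $A_1$, which covers all $c_-\geq2$.

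\emph{Degree at least $6$.} Write $d^2/2-1=8l+1$ or $8l+7$, so that $l\geq2$, and let $C=A_1$ or $E_7$ accordingly. In the even unimodular lattices $D_8^+=E_8$ and $D_{16}^+$, take the roots $\epsilon_{2i-1}\pm\epsilon_{2i}$, with signs chosen so that half their sum is not in the lattice. They span a primitive sublattice, so they satisfy the surjectivity condition. Together with three roots of $E_7$ as above, if $C=E_7$, this gives $d^2/4-1\geq c_+$ suitable roots in both
\[
E_8^l\oplus C\qquad\text{and}\qquad D_{16}^+\oplus E_8^{l-2}\oplus C.
\]
Mark $c_+$ of them and add $c_-$ marked copies of $H$. The two resulting lattices $T'$ have different root systems.
\end{proof}

\begin{proposition}\label{prop:CountThree}
Let $d=3$ and $g+c_+=1$. The genus in Theorem~\ref{thm:Lattice}~(2) is a single isometry class if and only if $c_-\leq1$.
\end{proposition}
\begin{proof}
We use the form $-\lambda$, which has signature $(3+c_-,c_-)$ and gives $\Delta_i$ the norm $\varepsilon_i$. Choose a lagrangian of $T/D$ containing the $\delta_i$. Its preimage $U\subseteq T$ is unimodular and contains the $\Delta_i$. The lattice $T$ is determined by $U$ and the subspace $W=\theta T/\theta U$ of $U/\theta U$. By Proposition~\ref{prop:Filtration}, $W$ is totally isotropic of dimension $1+c_-$, and the $\Delta_i$ give independent functionals on it. Positive definite unimodular $R$-lattices of rank at most five have orthonormal bases \cite{Feit}.

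If $c_-=0$, then $U=R^3$. After changing signs, $W$ is spanned by $w=\epsilon_1+\epsilon_2+\epsilon_3$. A marked vector is a unit multiple of a basis vector, so there is one class.

If $c_-=1$, then $U=R^4\oplus R\Delta$, where $\Delta$ is the negative marked vector. We may assume that $W$ is spanned by $w$ and $\Delta+w'$, where $w'\in\F_3^4$ is orthogonal to $w$ and has norm one. The space $w^\perp/w$ has orthogonal basis $\epsilon_1-\epsilon_2,\epsilon_4$, so its only vectors of norm one are $\pm\epsilon_4$. Thus we may take $w'=\epsilon_4$. By independence, a positive marked vector is a unit multiple of $\epsilon_1$, $\epsilon_2$ or $\epsilon_3$. Again there is one class.

Let $c_-\geq2$, and number the negative double points first. A cubic with $c_-$ negative kinks has
\[
U=R^{3+c_-}\oplus\bigoplus_{i\leq c_-}R\Delta_i,\qquad W=\langle w,\ \Delta_i+\epsilon_{3+i}\ (i\leq c_-)\rangle,
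\]
with $\epsilon_1$ marked if $c_+=1$. This marked lattice has the following property: for each $i\leq c_-$ there is a vector $z$ of norm one, orthogonal to $\Delta_1,\dots,\Delta_{c_-}$, with $\Delta_i+z\in\theta T$. Now change $T$ at the prime $3$ by the reflection in $\epsilon_2-\epsilon_3+\epsilon_4+\epsilon_5$. This preserves $U$, the vector $w$ and the marking, so the new lattice lies in the same genus. For the new lattice and $i=1$, a vector $z$ as above would lie in $R^{3+c_-}$ and have nonzero fourth and fifth coordinates. So it cannot have norm one, and the two lattices are not isometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
In $\C P^2$ we have $r=1+2g+c$ and $\sigma=1-2\lfloor d^2/4\rfloor+c_+-c_-$. So $|\sigma|\leq r$ is equivalent to \eqref{eq:Bound}, and for $d\geq2$ the cases of equality agree. Necessity follows from Corollary~\ref{cor:Indefinite}. Existence follows from Theorem~\ref{thm:General} when $r\geq3$. The types with $r\leq2$ are represented by the line and the conic with at most one kink, and by the nodal cubic.

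Theorem~\ref{thm:General} gives uniqueness except in two situations. The first is the type $(2,0,1,0)$. Here \eqref{eq:Glue} shows that $T_0$ is an odd indefinite unimodular lattice of rank two with its form doubled. So $T_0=\langle2\rangle\oplus\langle-2\rangle$, there is only one possible glue class, and Theorem~\ref{thm:Lattice}~(1) gives uniqueness. The second is equality in \eqref{eq:Bound} with $d$ even or $d=3$. By Theorem~\ref{thm:Lattice}, the isotopy classes then correspond to the finitely many isometry classes in a genus. Propositions~\ref{prop:CountEven} and~\ref{prop:CountThree} show that there is more than one exactly in the listed cases.
\end{proof}

\end{document}
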